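\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{alg}{Algorithm}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\poly}{\mathrm{poly}}

\title{Tensor Completion One Bit at a Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Efficient algorithms for completing a general low-rank tensor of order $d$ and side $n$ use about $n^{d/2}$ random entries, even when the rank is two. This is commonly attributed to a computational barrier. We show that for exact completion the exponent is bounded in terms of the rank alone, in the worst case.

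Every sum of $r$ rank one tensors with rational factors can be completed in polynomial time from $\wt O_d(n^{2r+1})$ uniformly random entries. We recover $99\%$ of the entries exactly with no further assumption, and all of them if the tensor is incoherent. When the factors have odd entries, which up to scaling describes a dense set of tensors, we recover every entry with $(nd)^{O(r)}$ samples and time. For constant rank this is polynomial in both $n$ and $d$. Under a standard conjecture on local pseudorandom generators, $n^{\Omega(\min(r,d))}$ entries are necessary, so the exponent of exact completion is $\Theta(\min(r,d))$. Our algorithms converge in the $2$-adic metric: they learn the entries from the least significant bit upwards.
\end{abstract}

\section{Introduction}

Tensor completion asks us to fill in a low-rank array after seeing a few of its entries. The unknown is
\begin{equation}\label{eq:cp}
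T=\sum_{a=1}^r \sigma_a\, w_{a,1}\otimes w_{a,2}\otimes\cdots\otimes w_{a,d},
\end{equation}
where the \emph{factors} $w_{a,t}$ are vectors of length $n$ and the number of modes $d$ is the \emph{order}. We are shown the values of $T$ at uniformly random positions and want to find the others.

The tensor has $n^d$ entries but only about $rdn$ parameters. For generic tensors of fixed rank and order, $O(n\log n)$ observations determine it \cite{HT}. Efficient algorithms use about $n^{d/2}$. The gap therefore widens with the order, which is also where a low-rank model saves the most. We show that for exact data the exponent does not have to grow with the order.

\subsection{Prior Results}

Barak and Moitra \cite{BM} used the sum-of-squares hierarchy to complete incoherent tensors approximately from about $n^{d/2}$ entries. They connected improvements in the noisy setting to refuting random constraint satisfaction problems. Potechin and Steurer \cite{PS} obtained exact recovery for third order tensors with orthogonal factors. Liu and Moitra \cite{LM}, whose paper is our starting point, removed orthogonality. They complete incoherent, well-conditioned third order tensors with robustly independent factors from $\wt O(n^{3/2})$ entries in nearly linear time. They also spelled out what exact completion should mean on a computer: the entries have bounded bit complexity, and this bound may affect the running time but not the number of observations. Spectral and nonconvex methods \cite{MS,XY,CLPC,TMPTC} reach the same exponent $d/2$.

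Smaller exponents are known when the model is changed. One can design the sampling pattern \cite{Zhang,HIKW,LMSZ}, use side information \cite{YX}, or query the tensor \cite{BBBKV,BSV}. The closest results under uniform sampling are for rank one. There the signs and the logarithms of the entries satisfy linear systems, and Gaussian elimination completes the tensor \cite{SZ,GL}. Logarithms do not linearize a sum of two products. Luo, Ma, Stephan and Zhu \cite{LMSZ} observe in 2026 that for rank above one, all existing results under uniform sampling support the conjectured gap. With noise, Bangachev, Bresler, Tiegel and Vaikuntanathan \cite{BBTV} derive from lattice assumptions that rank $2^{d-1}$ requires time close to $n^{\Omega(d)}$. Two questions remain for the exact problem.

\begin{question}
Do efficient algorithms need $n^{d/2}$ observations to exactly complete a worst-case tensor of constant rank $r\ge2$?
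\end{question}

\begin{question}
Can tensors of constant rank be completed from random entries in time polynomial in both $n$ and $d$?
\end{question}

\subsection{Our Results}

We work with tensors whose factors are rational. This includes every decomposition \eqref{eq:cp} with fixed-point or floating-point factors, provided that the entries are reported exactly. For such tensors the answer to the first question is no.

\begin{theorem}[Informal version of Theorem~\ref{thm:main}]
Fix $d$ and $r$. There is a polynomial time algorithm that, given $O(n^{2r+1}\log^2 n)$ random entries of any tensor of order $d$ and rank $r$ over $\Q$, recovers $99\%$ of its entries exactly. If the tensor is incoherent, it recovers all of them.
\end{theorem}

\noindent The hidden constant is $d^{O(d)}$. We remove it, and answer the second question, for a dense class of tensors.

\begin{theorem}[Informal version of Theorem~\ref{thm:odd}]
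If the entries of the factors are odd integers, then every entry can be recovered from $(nd)^{4r}$ random entries in time $(nd)^{O(r)}$, times a polynomial in the bit complexity.
\end{theorem}

\noindent Any real factor can be rounded to odd multiples of $2^{-b}$, for $b$ as large as we like. So, up to scaling, this class is dense among real tensors of rank $r$. The results have the following features.

\begin{enumerate}
\item[(1)] They hold in the \textbf{worst case}. The factors can be discrete, linearly dependent or arbitrarily ill-conditioned.
\item[(2)] The \textbf{exponent does not depend on the order}, either in the number of observations or in the running time.
\item[(3)] The number of observations \textbf{does not depend on the bit complexity}.
\item[(4)] The exponent is \textbf{optimal up to a constant factor}, under a conjecture of Applebaum and Lovett \cite{AL} (Theorem~\ref{thm:lower}).
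\end{enumerate}

The lower bound also shows that tensors whose fibers span only two dimensions in each mode can require $n^{\Omega(d)}$ observations. So it is not enough to know that these subspaces are small. One has to use the decomposition \eqref{eq:cp} itself.

There are limits to what we prove. The general bound beats $n^{d/2}$ only when $d>4r+2$, so it says nothing new about third order tensors. The algorithms need exact entries and rational factors, and they are not meant to be practical. We leave open the case of irrational factors, and Question 2 for arbitrary rational factors.

\section{Preliminaries}

\subsection{Model and Assumptions}

We view a tensor as a function on \emph{positions} $x=(x_1,\dots,x_d)\in[n]^d$, and write $\nu$ for the uniform distribution on positions. We take $n\ge2$ and $d\ge3$. Except in Section~\ref{sec:lower} we take $r\le d$, since otherwise our bounds allow us to see the whole tensor.

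\begin{assumption}\label{ass}
The tensor $T$ has the form \eqref{eq:cp} with $\sigma_a\in\Q$ and nonzero $w_{a,t}\in\Q^n$. Its entries are integers with $|T(x)|<2^B$. The algorithm knows $r$ and $B$.
\end{assumption}

Integrality just fixes the unit in which the entries are reported. Nothing is assumed about the size of the factors. To recover \emph{all} entries we must rule out a few entries that hide from the sample.

\begin{definition}
A \emph{fiber} in mode $t$ is a vector obtained from $T$ by fixing every coordinate but $x_t$. Let $V_t\subseteq\Q^n$ be the span of these fibers. We say that $T$ is \emph{$\delta$-spread} if every nonzero vector in every $V_t$ has at least $\delta n$ nonzero entries.
\end{definition}

This is weaker than incoherence. If the factors in each mode span a $\mu$-incoherent subspace, as in \cite{LM}, then a unit vector in that subspace has squared entries at most $\mu r/n$. So $T$ is $1/(\mu r)$-spread.

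\subsection{Technical Overview}

\paragraph{Lifting.}
Suppose we have a low-rank tensor $G$ with $G\equiv T \pmod{2^k}$. We learn the parity of $(T-G)/2^k$ from the observations, add it to $G$, and compress the result back to low rank. This is in the spirit of Dixon's $p$-adic method for linear systems \cite{Dixon}. The compression is a version modulo $2^k$ of cross interpolation \cite{OT,Zhang} and of automata learning \cite{BBBKV}. It takes care of the carries, so that every bit is as simple as the first.

Why is the next bit simple? Choose $r$ modes, one for each rank one term, and two indices $i,j$ in each. For a suitable ratio $\rho$, the functional $f\mapsto f(i)-\rho f(j)$ kills the term assigned to that mode. Together the $r$ functionals kill every linear combination of the terms. If the factors are odd then $\rho\equiv1 \pmod 2$, and the functionals reduce to discrete derivatives. So every integer-valued combination of the terms has a parity of degree less than $r$, however much cancellation it involves. Gaussian elimination learns such functions. The prime $2$ is special because it is the only one for which all units are congruent.

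\paragraph{Even entries.}
In general the next bit can have degree $d$. For example, a rank two tensor can be a product of signs that is flipped on a small box. Call an index \emph{deficient} for a factor if the entry there is divisible by a higher power of two than some other entry. Then we can arrange that $\rho\equiv0$, so a deficient index kills a term without costing a derivative. After we fix a maximum matching of terms to deficient coordinates, the remaining terms behave as if they were odd. The next bit is therefore a decision list with polynomials at its leaves, and Rivest's greedy algorithm \cite{Rivest} learns it. Blum and Singh \cite{BS} used decision lists in a related way for Boolean functions of a few terms.

\paragraph{Doubling slices.}
A learned bit is only right on most positions, and errors would normally compound from one bit to the next. We show that after compression the errors lie in a few slices. We multiply these slices by two, in both the target and the estimate. This repairs the congruence and costs those slices one bit of precision. Each round gains a bit everywhere and, on average, loses a bit on only a small fraction of the slices. After $2B+2$ rounds most entries are known exactly.

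\subsection{Basic Facts}

For $y\in\Q$ let $v(y)$ be the exponent of $2$ in $y$, with $v(0)=\infty$. We call $y$ \emph{integral} if $v(y)\ge0$. The integral rationals form a ring, and reduction modulo $2$ is a homomorphism from it to $\F_2$.

The \emph{slice} $H_{t,i}$ of a tensor $H$ is its restriction to $x_t=i$. A \emph{Tucker tensor of width $r$} has the form
\[
G(x)=\sum_{J\in[r]^d}\Gamma_J\prod_{t=1}^d c_t(x_t)_{J_t},
\]
with a \emph{core} $\Gamma$ and vectors $c_t(i)$ of length $r$. A tensor of rank $r$ has this form, and the difference of two Tucker tensors of width $r$ has width $2r$. For an integer tensor $H$, let $M_t^\ell(H)$ be the additive group generated by $H_{t,1},\dots,H_{t,n}$ modulo $2^\ell$.

\begin{claim}\label{cl:gen}
Let $M$ be the group generated modulo $2^\ell$ by integer vectors whose rational span has dimension at most $r$. Every subgroup of $M$ can be generated by $r$ elements. A set generates $M$ if and only if it spans the $\F_2$-space $M/2M$. In particular, a minimal generating set is a basis of $M/2M$ and has at most $r$ elements.
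\end{claim}
\begin{proof}
Every subgroup of $M$ is a quotient of a lattice of rank at most $r$. If a subgroup $M'$ satisfies $M=M'+2M$, then iterating gives $M=M'+2^\ell M=M'$.
\end{proof}

\begin{claim}[Cross interpolation]\label{cl:cross}
Let $H$ be an integer tensor. For each mode let $I_t\subseteq A_t\subseteq[n]$ and $j_{t,1},\dots,j_{t,r}\in I_t$. Suppose that for all $t$ and $i\in A_t$ the following hold modulo $2^\ell$:
\begin{itemize}
\item[(i)] $H_{t,i}$ is an integer combination of the slices $H_{t,j}$ with $j\in I_t$;
\item[(ii)] $H_{t,i}\equiv\sum_b c_t(i)_b\,H_{t,j_{t,b}}$ on $\prod_{s\ne t}I_s$, where $c_t(i)\in\Z^r$.
\end{itemize}
Then on $\prod_tA_t$, the tensor $H$ is congruent modulo $2^\ell$ to the Tucker tensor with vectors $c_t(i)$ and core $\Gamma_J=H(j_{1,J_1},\dots,j_{d,J_d})$.
\end{claim}
\begin{proof}
Applying (i) in each mode $s\ne t$ in turn extends the relation in (ii) from $\prod_{s\ne t}I_s$ to $\prod_{s\neq t}A_s$. Now substitute these relations into $H(x)$ for $t=1,\dots,d$. Every position that occurs stays in $\prod_tA_t$.
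\end{proof}

\subsection{Sampling Model}

We observe $T$ on a multiset $\Omega$ of $m$ independent uniform positions, and write $\wh\nu$ for the uniform distribution on $\Omega$. This also covers the model in which each entry is revealed independently with probability $p\ge2m/n^d$. In that model at least $m$ entries are revealed with high probability. Reading them in random order, with repetitions inserted at the appropriate rate, simulates $m$ independent positions.

\section{Our Algorithms}

We describe the general algorithm here and the algorithm for odd factors in Section~\ref{sec:odd}. Given $0<\epsilon<1$ and a large absolute constant $C_0$, set
\begin{gather*}
K=2B+2,\qquad \beta=\frac{\epsilon}{44rd^3},\qquad q=\Big\lceil\frac{r+d+5}{\beta}\Big\rceil,\qquad \xi=\frac1{100q^d},\qquad \lambda=\lceil d^{C_0d}\ln n\rceil,\\
W=(d+1)^r(q+2)^d,\qquad m_1=\frac{8\lambda n^r}{\xi},\qquad m=1000\,W\lambda n^{r+1}m_1,\qquad \eta=\frac{2\lambda n}{m}.
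\end{gather*}
Note that $m=(d/\epsilon)^{O(d)}n^{2r+1}\log^2n$ and $\eta\le 10^{-5}q^{-2d}n^{-2}\le\epsilon$.

\begin{definition}
A \emph{state} consists of a level $k\ge0$, integer weights $\omega_t(i)\ge0$, and a Tucker tensor $G$ of width $r$ with integer parameters. We write
\[
\omega(x)=\sum_t\omega_t(x_t),\qquad F(x)=2^{\omega(x)}T(x),\qquad h=(F-G)/2^k,\qquad M_t=M_t^{k+1}(G).
\]
The state is \emph{consistent} if $h$ is an integer at every position in $\Omega$. It is \emph{balanced} if, for each $t$, every nonzero linear functional on $M_t/2M_t$ is nonzero on at least $\beta n$ of the slices $G_{t,i}$. To \emph{double} the slice $(t,i)$ is to add one to $\omega_t(i)$ and multiply $c_t(i)$ by two.
\end{definition}

The tensor $F$ again has the form \eqref{eq:cp}, and we know its values on $\Omega$. Doubling multiplies a slice of both $F$ and $G$ by two, so it preserves consistency.

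\begin{alg}[\textsc{Lifting}]
Start with $\omega=0$ and $G=0$. For $k=0,\dots,K-1$:
\begin{enumerate}
\item While some nonzero functional on some $M_t/2M_t$ is nonzero on fewer than $\beta n$ slices, double those slices.
\item Repeat the following \emph{attempt} until it does not abort.
\begin{enumerate}
\item Run \textsc{Learn Bit} to get $L:[n]^d\to\{0,1\}$.
\item Run \textsc{Compress} on $\wt F=G+2^kL$ to get $G'$.
\item Among the positions in $\Omega$ where $F\not\equiv G'\pmod{2^{k+1}}$, choose a maximal set $Z$ in which no two positions share a slice. Abort if $|Z|>20d\beta n$.
\end{enumerate}
\item Replace $G$ by $G'$, and then double every slice that meets $Z$.
\end{enumerate}
Give up if the total number of attempts exceeds $200K$. Otherwise output the box $\cB=\prod_t\cB_t$, where $\cB_t=\{i:\omega_t(i)\le K/(2d)\}$, and the following estimate. The value $\wh T(x)$ is the integer in $[-2^B,2^B)$ congruent to $G(x)/2^{\omega(x)}$ modulo $2^{B+1}$, or $0$ if this ratio is not an integer.
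\end{alg}

\begin{definition}
The \emph{type} $\tau_t(i)\in\F_2^r$ is the coordinate vector of $G_{t,i}$ in a fixed basis of $M_t/2M_t$, padded with zeros. Let $\cV_D$ be the $\F_2$-span of the functions
\[
x\mapsto f(x)\prod_{t\in A}\tau_t(x_t)_{b_t},
\]
where $f:[n]^d\to\F_2$ depends on at most $D$ coordinates, $A\subseteq[d]$ and $b_t\in[r]$. Its dimension is at most $(r+1)^d(nd)^D$. A \emph{rule} consists of a condition $x_S=u$, where $S\subseteq[d]$ and $|S|\le r$, and a function in $\cV_{r-|S|}$. A \emph{list} is a sequence of rules with distinct conditions. Its value at $x$ is given by the first rule whose condition holds, and is $0$ if there is none.
\end{definition}

\begin{alg}[\textsc{Learn Bit}]
Draw $m_1$ independent positions from $\wh\nu$ and label each by $h\bmod 2$. While positions remain, use Gaussian elimination to find a rule whose condition holds for at least one remaining position and whose function is correct on all remaining positions where the condition holds. Append the rule to the list and remove those positions. Abort if there is no such rule. Output the list.
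\end{alg}

\begin{alg}[\textsc{Compress}]
Draw a multiset $I_t$ of $q$ independent uniform \emph{anchors} in each mode. Abort unless their types span $M_t/2M_t$ for every $t$. The \emph{profile} of $(t,i)$ is the restriction of $\wt F_{t,i}$ to $\prod_{s\ne t}I_s$. For each mode $t$:
\begin{enumerate}
\item Select $j_{t,1},\dots,j_{t,r}\in I_t$, repetitions allowed, whose profiles generate those of all of $I_t$ modulo $2^{k+1}$. Abort if this is impossible.
\item For each $i\in[n]$, find $c'_t(i)\in\Z^r$ that expresses the profile of $(t,i)$ in terms of the selected profiles. Do this modulo $2^{k+1}$ if possible, and otherwise modulo $2^k$.
\end{enumerate}
Output the Tucker tensor $G'$ with vectors $c'_t(i)$ and core $\wt F(j_{1,J_1},\dots,j_{d,J_d})$, with all parameters reduced modulo $2^{k+1}$.
\end{alg}

A final round of linear algebra, \textsc{Post-Processing}, fills in the slices outside $\cB$. It is given in Appendix~\ref{app:post}. Our main theorems are the following.

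\begin{theorem}\label{thm:main}
Let $T$ satisfy Assumption~\ref{ass}. Given
\[
m=(d/\epsilon)^{O(d)}\,n^{2r+1}\log^2n
\]
observations, \textsc{Lifting} runs in time $(d/\epsilon)^{O(d)}n^{O(r)}\poly(B)$. With probability at least $0.95$, its output equals $T$ on at least a $1-2\epsilon$ fraction of the positions.

If $T$ is $\delta$-spread, then \textsc{Lifting} with $\epsilon=\delta/2$ followed by \textsc{Post-Processing} recovers every entry with probability at least $0.9$, within the same bounds.
\end{theorem}

\begin{theorem}\label{thm:odd}
With probability at least $0.99$, a sample of $(nd)^{4r}$ uniform positions has the following property. For every $T$ that satisfies Assumption~\ref{ass} with all $w_{a,t}(i)$ odd integers, a deterministic algorithm recovers every entry of $T$ from its values on the sample in time $(nd)^{O(r)}\poly(B)$.
\end{theorem}

\subsection{Bit Complexity and the Form of the Output}

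Running times count bit operations. The bound $B$ enters the running time but not the number of observations, so the theorems give exact completion in the sense of \cite{LM}. The time allowed can be much less than $n^d$. The output is therefore a description from which any one entry can be computed within the same bound.

\section{Outline of Proof of Theorem \ref{thm:main}}

The proof has three parts. The first, and the main one, is that the next bit can be learned. It is proved in Section~\ref{sec:bit}.

\begin{theorem}\label{thm:bit}
With probability at least $0.99$ over $\Omega$, every consistent state has the following properties.
\begin{itemize}
\item[(a)] $\nu(h\notin\Z)\le\eta$.
\item[(b)] If the state is balanced, then with probability at least $0.98$ \textsc{Learn Bit} returns a list $L$ such that $G+2^kL\equiv F\pmod{2^{k+1}}$ on at least a $1-\xi$ fraction of all positions.
\end{itemize}
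\end{theorem}

The other two parts are proved in Section~\ref{sec:compress}. They say that an approximate bit is enough to reach the next level, and that little precision is lost on the way.

\begin{theorem}\label{thm:step}
Consider an attempt from a consistent, balanced state.
\begin{itemize}
\item[(a)] If it does not abort, then $G'\equiv G\pmod{2^k}$ everywhere, and Step 3 produces a consistent state at level $k+1$.
\item[(b)] If $L$ is as in Theorem~\ref{thm:bit}(b), then the attempt aborts with probability at most $0.12$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:weight}
Step 1 of \textsc{Lifting} makes at most $2rdK$ iterations over the whole run, and at all times $\sum_{t,i}\omega_t(i)\le\epsilon nK/(2d)$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\Omega$ is as in Theorem~\ref{thm:bit}. The initial state is consistent, so by Theorem~\ref{thm:step}(a) every state is. Each attempt succeeds with probability at least $0.8$, whatever happened before. By Markov's inequality the algorithm gives up with probability less than $0.01$.

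By Theorem~\ref{thm:weight}, at most $\epsilon n$ slices in total have weight above $K/(2d)$. In particular $\nu(\cB)\ge1-\epsilon$. For $x\in\cB$ we have $\omega(x)\le K/2=B+1$. If also $F(x)\equiv G(x)\pmod{2^K}$, then $T(x)\equiv G(x)/2^{\omega(x)}\pmod{2^{B+1}}$, and so $\wh T(x)=T(x)$. Applying Theorem~\ref{thm:bit}(a) to the final state, we get
\begin{equation}\label{eq:final}
|\cB_t|\ge(1-\epsilon)n\ \text{ for all }t,\qquad \nu\{x\in\cB:\wh T(x)\ne T(x)\}\le\eta .
\end{equation}
The total error is at most $\epsilon+\eta\le2\epsilon$. Lemma~\ref{lem:post} derives exact recovery from \eqref{eq:final}, and Appendix~\ref{app:time} bounds the running time.
\end{proof}

\section{Learning the Next Bit}\label{sec:bit}

In this section $w_{a,t}$ denotes the factors of $F$, which are those of $T$ with entry $i$ multiplied by $2^{\omega_t(i)}$.

\subsection{A Taylor Expansion Modulo Two}

The next lemma is the only place where we need more than a bound on the dimensions spanned by slices and restrictions of $T$.

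\begin{lemma}\label{lem:taylor}
Let $S,U$ be disjoint sets of modes and let $\pi:S\to[r]$ be an injection. Let $E$ be a rational linear combination of the $r$ tensors $\bigotimes_{t\in S\cup U}w_{a,t}$. Suppose that $x,z\in[n]^{S\cup U}$ satisfy:
\begin{itemize}
\item[(i)] $v(w_{\pi(t),t}(x_t))>v(w_{\pi(t),t}(z_t))$ for $t\in S$;
\item[(ii)] $v(w_{a,t}(x_t))=v(w_{a,t}(z_t))<\infty$ for $t\in U$ and $a\notin\pi(S)$;
\item[(iii)] $E$ is integral on the cube $\prod_t\{x_t,z_t\}$.
\end{itemize}
For $A\subseteq U$ put $\Delta_A=\sum_{A'\subseteq A}(-1)^{|A\setminus A'|}E(x_{S\cup A'},z_{U\setminus A'})$. Then
\[
E(x)\equiv\sum_{A\subseteq U,\ |A|<r-|S|}\Delta_A\pmod 2 .
\]
\end{lemma}
\begin{proof}
By M\"obius inversion $E(x)=\sum_{A\subseteq U}\Delta_A$. So it suffices to show that $\Delta_A$ is even when $|A|\ge r-|S|$. In that case we can extend $\pi$ to a bijection from $S\cup A_0$ to $[r]$, for some $A_0\subseteq A$. Apply one functional to $E$ in each mode:
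\[
f\mapsto\begin{cases}
f(x_t)-\rho_tf(z_t)& t\in S\cup A_0,\quad\text{where }\rho_t=w_{\pi(t),t}(x_t)/w_{\pi(t),t}(z_t),\\
f(x_t)-f(z_t)& t\in A\setminus A_0,\\
f(z_t)& t\in U\setminus A.
\end{cases}
\]
The result is zero, because the functional in mode $t\in S\cup A_0$ kills term $\pi(t)$. By (i) and (ii) each $\rho_t$ is integral, with $\rho_t\equiv0$ for $t\in S$ and $\rho_t\equiv1$ for $t\in A_0$. By (iii) we may reduce the identity modulo $2$, and it becomes $\Delta_A\equiv0$.
\end{proof}

\subsection{The Next Bit is a Decision List}

Call an index $i$ \emph{deficient} for $(a,t)$ if $v(w_{a,t}(i))>\min_jv(w_{a,t}(j))$. Let $i^*_{a,t}$ be the first index that is not deficient. A \emph{matching} is an injection $\pi:S\to[r]$ from a set $S$ of modes. There are at most $(d+1)^r$ matchings. We say that $\pi$ \emph{fits} $x$ if $x_t$ is deficient for $(\pi(t),t)$ for all $t\in S$. This depends only on $x_S$.

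Let $R_\pi$ be the set of positions $x$ such that $\pi$ fits $x$ and $x_t$ is not deficient for $(a,t)$ whenever $t\notin S$ and $a\notin\pi(S)$. It is a product of $d$ sets. If $\pi$ is a largest matching that fits $x$, then $x\in R_\pi$, since otherwise we could extend $\pi$.

Suppose we have chosen a multiset $I_t$ of $q$ indices in each mode, and a point $z^\pi$ in each nonempty $R_\pi$. These are used only in the analysis. For $x\in R_\pi$ define the grid
\[
\mathcal G_\pi(x)=\prod_{t\in S}\{x_t,i^*_{\pi(t),t}\}\times\prod_{t\notin S}\big(\{x_t,z^\pi_t\}\cup I_t\big).
\]
Call $x$ \emph{safe} if $h$ is an integer throughout $\mathcal G_\pi(x)$ for every $\pi$ with $x\in R_\pi$.

\begin{claim}\label{cl:anchors}
In a balanced state, $q$ independent uniform indices per mode have types that span every $M_t/2M_t$ with probability at least $0.99$.
\end{claim}
\begin{proof}
A union bound over modes and functionals gives failure probability at most $d2^re^{-\beta q}\le0.01$.
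\end{proof}

\begin{claim}\label{cl:safe}
Suppose that the state is balanced and $\nu(h\notin\Z)\le\eta$. We can choose the $I_t$ and $z^\pi$ so that the types of $I_t$ span $M_t/2M_t$ for all $t$, and the unsafe positions have measure at most $2Wn^r\eta$.
\end{claim}
\begin{proof}
Choose $x$, the elements of the $I_t$, and the points $z^\pi\in R_\pi$ uniformly and independently. Fix $\pi$ and one of the at most $(q+2)^d$ ways to pick a point $y$ of the grid. For a mode $t$ and an index $i$, consider the event that $x_t$ lies in the $t$th side of $R_\pi$ and $y_t=i$. Its probability is at most $1/n$ when $y_t$ is $x_t$ or an element of $I_t$. The same holds when $y_t=z_t^\pi$: if the side has $s$ elements, the probability is at most $(s/n)(1/s)$. In the remaining modes, of which there are at most $r$, it is at most $1$.

The modes are independent, so $\Pr[x\in R_\pi,\ h(y)\notin\Z]\le n^r\eta$. Hence the expected measure of the unsafe set is at most $Wn^r\eta$. Markov's inequality and Claim~\ref{cl:anchors} finish the proof.
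\end{proof}

\begin{lemma}\label{lem:list}
For the choice in Claim~\ref{cl:safe}, some list equals $h\bmod 2$ at every safe position.
\end{lemma}
\begin{proof}
Choose $I'_t\subseteq I_t$ whose types form a basis of $M_t/2M_t$. By Claim~\ref{cl:gen} there are integers $\gamma_t(i)_j$ with
\[
G_{t,i}\equiv\sum_{j\in I'_t}\gamma_t(i)_j\,G_{t,j}\pmod{2^{k+1}}.
\]
Passing to $M_t/2M_t$ shows that $\gamma_t(i)_j\bmod 2$ is a linear function of $\tau_t(i)$. Let $\Pi_t$ be the operator that replaces each slice $H_{t,i}$ of a tensor by $\sum_{j\in I_t'}\gamma_t(i)_jH_{t,j}$. Then $(1-\Pi_t)G\equiv0\pmod{2^{k+1}}$. Therefore
\begin{equation}\label{eq:kill}
(1-\Pi_t)h-2^{-k}(1-\Pi_t)F\quad\text{is an even integer at every position.}
\end{equation}

Fix a matching $\pi:S\to[r]$ and $u\in[n]^S$. We first find $P_{\pi,u}\in\cV_{r-|S|}$ that equals $h(x)\bmod2$ for all safe $x\in R_\pi$ with $x_S=u$. If there is no such $x$, take $P_{\pi,u}=0$. Otherwise telescope over the modes outside $S$:
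\[
h=\Big(\prod_{s\notin S}\Pi_s\Big)h+\sum_{t\notin S}\Big(\prod_{s\notin S,\,s<t}\Pi_s\Big)(1-\Pi_t)h .
\]
At such an $x$, the first term is $\sum_Jh(u,J)\prod_{s\notin S}\gamma_s(x_s)_{J_s}$, where $J$ ranges over $\prod_{s\notin S}I'_s$. The numbers $h(u,J)$ are integers by safety and do not depend on $x$. So the parity of this term is given by a fixed member of $\cV_0$.

Now take the term for $t$, and let $U=\{s\notin S:s>t\}$. For $J\in\prod_{s\notin S,\,s<t}I'_s$ and $i\in[n]$, let $E_{J,i}$ be the restriction of $2^{-k}(1-\Pi_t)F$ that fixes those earlier modes to $J$ and mode $t$ to $i$. It is a rational linear combination of the tensors $\bigotimes_{s\in S\cup U}w_{a,s}$. By \eqref{eq:kill}, the term for $t$ differs by an even integer from
\[
\sum_J E_{J,x_t}(u,x_U)\prod_{s\notin S,\,s<t}\gamma_s(x_s)_{J_s}.
\]
Apply Lemma~\ref{lem:taylor} to $E_{J,x_t}$, with $z_s=i^*_{\pi(s),s}$ on $S$ and $z_s=z^\pi_s$ on $U$. Conditions (i) and (ii) hold because $x,z^\pi\in R_\pi$. Condition (iii) follows from \eqref{eq:kill}, since on the cube $(1-\Pi_t)h$ is an integer combination of values of $h$ on $\mathcal G_\pi(x)$.

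Each $\Delta_A$ in the resulting expansion is a function of $(x_t,x_A)$ alone, and these are at most $r-|S|$ coordinates. Define its parity to be $0$ wherever it is not integral. Then the parity of the term for $t$ is given by a fixed member of $\cV_{r-|S|}$. Summing over the terms gives $P_{\pi,u}$.

Form the rule $(x_S=u,\ P_{\pi,u})$ for every pair such that $\pi$ fits $u$, including the empty matching. Sort the rules by decreasing $|S|$, and keep only the first rule with each condition. The first rule that applies to $x$ comes from a largest matching $\pi$ that fits $x$. So $x\in R_\pi$, and the rule is correct if $x$ is safe.
\end{proof}

\subsection{Reusing the Sample}

The state depends on $\Omega$, so we need bounds that hold for all states at once. Let $\cE$ be the family of all sets $\{x:v(D(x))<0\}$, where $D$ is a Tucker tensor of width $2r$ with rational parameters. The next bound adapts the argument of R\'onyai, Babai and Ganapathy \cite{RBG} for zero patterns of polynomials. It is the reason that $m$ does not depend on $B$.

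\begin{lemma}\label{lem:patterns}
$\ln|\cE|\le d^{O(d)}n\ln n$.
\end{lemma}
\begin{proof}
Let $\theta\in\Q^N$ list the $N=(2r)^d+2rdn$ parameters of $D$. Then $f_x(\theta)=2D(x)^2$ is a polynomial of degree $2d+2$. For $Y\in\cE$ choose parameters $\theta_Y$ that produce $Y$, and let $g_Y=\prod_{x\in Y}f_x$. The number $v(f_x(\theta_Y))$ is negative for $x\in Y$ and positive for $x\notin Y$. So $v(g_{Y'}(\theta_Y))>v(g_Y(\theta_Y))$ whenever $Y'\ne Y$.

The matrix with entries $g_{Y'}(\theta_Y)/g_Y(\theta_Y)$ is therefore congruent to the identity modulo $2$, and hence nonsingular. Thus the $g_Y$ are linearly independent. They have degree at most $(2d+2)n^d$, so $|\cE|\le((2d+2)n^d+1)^N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bit}]
We use three families of sets, none of which depends on $\Omega$.
\begin{itemize}
\item The family $\cE$. For every state it contains $\{h\notin\Z\}$ and $\{h/2\notin\Z\}$.
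\item The family $\mathcal U$ of all possible unsafe sets. Such a set is determined by a member of $\cE$, the $rd$ sets of deficient indices, the $d$ sets underlying the $I_t$, and at most $(d+1)^r$ points $z^\pi$. So $\ln|\mathcal U|\le d^{O(d)}n\ln n$.
\item The family $\mathcal D$ of all sets $\{G+2^kL\not\equiv F \bmod 2^{k+1}\}$, over all states and lists. Such a set is determined by $\{h\notin\Z\}$, $\{h/2\notin\Z\}$ and the function $L$. The types take $rdn$ bits. There are at most $(nd)^s$ conditions with $|S|=s$, and the function attached to each takes $(r+1)^d(nd)^{r-s}$ bits. The choice and order of the conditions take $d^{O(d)}n^r\ln n$ bits. So $\ln|\mathcal D|\le d^{O(d)}n^r\ln n$.
\end{itemize}
For large $C_0$, the quantity $\ln|\cdot|+8$ is at most $\lambda n$ for the first two families and at most $\lambda n^r$ for the third. With probability at least $0.99$, the conclusion of Claim~\ref{cl:uniform} holds for $\Omega$ and all three. Assume that it does, and fix a consistent state.

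Since $\wh\nu(h\notin\Z)=0$, we get $\nu(h\notin\Z)\le2\lambda n/m=\eta$. This is (a).

Suppose that the state is also balanced. By Claim~\ref{cl:safe}, the unsafe set has $\wh\nu$-measure at most $4Wn^r\eta+\eta\le0.01/m_1$. So with probability at least $0.99$ all positions drawn by \textsc{Learn Bit} are safe, and the list of Lemma~\ref{lem:list} is correct on all of them. In that case \textsc{Learn Bit} does not abort. Indeed, the first rule of that list that applies to any remaining position is always a legal choice. No condition is chosen twice, so the output $L$ is a list.

The error set $Y\in\mathcal D$ of $L$ contains none of the $m_1$ positions. By Claim~\ref{cl:uniform}, applied to this draw from $\wh\nu$, we have $\wh\nu(Y)\le2\lambda n^r/m_1=\xi/4$ except with probability $0.001$. Then $\nu(Y)\le\xi/2+2\lambda n^r/m\le\xi$.
\end{proof}

\section{Compression and Doubling}\label{sec:compress}

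\subsection{One Attempt}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
(a) The types of the anchors span, so by Claim~\ref{cl:gen} every slice of $G$ is a combination of anchor slices modulo $2^{k+1}$. Also $\wt F\equiv G\pmod{2^k}$. It follows that the system in Step 2 of \textsc{Compress} is always solvable modulo $2^k$. Claim~\ref{cl:cross}, with $H=G$, $\ell=k$ and $A_t=[n]$, now gives $G'\equiv G\pmod{2^k}$.

In particular $F\equiv G'\pmod{2^k}$ on $\Omega$. Since $Z$ is maximal, every position of $\Omega$ where this fails modulo $2^{k+1}$ lies in a slice that meets $Z$. After those slices are doubled, the congruence holds modulo $2^{k+1}$ on all of $\Omega$.

(b) All congruences in this part are modulo $2^{k+1}$. Let $A_t$ be the set of indices $i$ such that
\begin{itemize}
\item $F_{t,i}$ is congruent to an integer combination of the slices $F_{t,j}$ with $j\in I_t$, and
\item $\wt F_{t,i}\equiv F_{t,i}$ on $\prod_{s\ne t}I_s$.
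\end{itemize}
Take $i$ uniformly at random. By Claim~\ref{cl:gen}, among any $q+1$ slices of $F$ in mode $t$, at most $r$ fail to be generated by the others. By symmetry, the first condition fails with probability at most $r/(q+1)$. The anchors are independent of $L$, so the second fails with probability at most $q^{d-1}\xi\le1/q$. The expected number of pairs $(t,i)$ with $i\notin A_t$ is thus at most $2rdn/q\le2d\beta n$.

With probability at least $0.88$, the following three events hold. There are at most $20d\beta n$ such pairs, by Markov's inequality. The types of the anchors span, by Claim~\ref{cl:anchors}. And $\wt F\equiv F$ on $\prod_tI_t$, since $q^d\xi=0.01$.

Suppose they hold. Then $I_t\subseteq A_t$, and the profiles of the indices in $A_t$ are congruent to restrictions of slices of $F$. So Step 1 of \textsc{Compress} succeeds by Claim~\ref{cl:gen}, and for $i\in A_t$ the system in Step 2 is solved modulo $2^{k+1}$. Claim~\ref{cl:cross} with $H=F$ and $\ell=k+1$ gives $G'\equiv F$ on $\prod_tA_t$. Every position of $Z$ therefore lies in a slice $(t,i)$ with $i\notin A_t$. No two of them share a slice, so $|Z|\le20d\beta n$.
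\end{proof}

\subsection{Progress Measure}

Step 1 of \textsc{Lifting} plays the role that Forster's rescaling \cite{Forster} plays over the reals. We bound its cost by the sizes of the groups $M_t$.

\begin{proof}[Proof of Theorem~\ref{thm:weight}]
Let $\Phi=\sum_t\log_2|M_t|$. It is nonnegative and starts at zero. Doubling a slice in mode $t$ replaces $M_t$ by a subgroup and each other $M_s$ by a homomorphic image. So it never increases $\Phi$. After an iteration of Step 1, all slices in mode $t$ lie in the kernel of a nonzero homomorphism from $M_t$ to $\F_2$. So $\Phi$ drops by at least one.

When the level increases, $M_t^{k+1}(G)$ is replaced by $M_t^{k+2}(G')$, before any doubling. The new group maps onto $M_t^k(G')=M_t^k(G)$, which is no larger than $M_t^{k+1}(G)$. The kernel is killed by $4$ and has $r$ generators, so it has at most $4^r$ elements. Hence $\Phi$ rises by at most $2rd$ per level, and Step 1 makes at most $2rdK$ iterations in all.

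Each iteration doubles fewer than $\beta n$ slices, and Step 3 doubles at most $20d^2\beta n$ per level. The total is at most $22rd^2\beta nK=\epsilon nK/(2d)$.
\end{proof}

\section{Odd Factors}\label{sec:odd}

Here we prove Theorem~\ref{thm:odd}. With odd factors no index is deficient, so we need neither lists nor doubling. To avoid a core of size $r^d$, we store the estimate as a product of matrices.

A function $[n]^d\to\F_2$ has \emph{degree at most $D$} if it is a sum of functions of at most $D$ coordinates each. These functions form a space of dimension at most $(nd)^D$. A basis is given by the monomials $\prod_{t\in A}\mathbf 1[x_t=i_t]$ with $|A|\le D$ and all $i_t\ne1$. Lemma~\ref{lem:taylor}, with $S=\emptyset$ and any fixed $z$, gives the following.

\begin{corollary}\label{cor:degree}
Suppose the factors are odd. If a rational linear combination of the tensors $\bigotimes_{t\in U}w_{a,t}$ is integer-valued, then its parity has degree at most $r-1$.
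\end{corollary}

We now define an integer tensor $G_k\equiv T\pmod{2^k}$, using only the values of $T$ modulo $2^k$. If these are all zero, let $G_k=0$. Otherwise, for a prefix $p\in[n]^t$ write $T(p,\cdot)$ for the corresponding restriction. Let $N_t$ be the group that these restrictions generate modulo $2^k$.

Let $P_0$ consist of the empty prefix. If the restrictions to $P_{t-1}$ generate $N_{t-1}$, then the restrictions to $P_{t-1}\times[n]$ generate $N_t$. Choose a minimal generating subset $P_t\subseteq P_{t-1}\times[n]$. By Claim~\ref{cl:gen}, $|P_t|\le r$. Choose matrices $A_t(i)$ and a vector $e$, with integer entries in $[0,2^k)$, such that modulo $2^k$
\[
T(p,i,\cdot)\equiv\sum_{p'\in P_t}A_t(i)_{pp'}\,T(p',\cdot)\quad(p\in P_{t-1}),\qquad e_p\equiv T(p)\quad(p\in P_d).
\]
Set $G_k(x)=A_1(x_1)\cdots A_d(x_d)\,e$.

\begin{lemma}\label{lem:oddbit}
The tensor $(T-G_k)/2^k$ is integer-valued, and its parity has degree at most $2r-1$.
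\end{lemma}
\begin{proof}
If $T\equiv0\pmod{2^k}$, this follows from Corollary~\ref{cor:degree}. Otherwise let $s_t(x)$ be the row vector $A_1(x_1)\cdots A_t(x_t)$. By induction,
\[
T(x_1,\dots,x_t,\cdot)\equiv\sum_{p\in P_t}s_t(x)_p\,T(p,\cdot)\pmod{2^k}.
\]
So $s_t(x)_p\bmod2$ is a coordinate of $T(x_1,\dots,x_t,\cdot)$ in a basis of $N_t/2N_t$. This coordinate is a homomorphism to $\F_2$ from the free abelian group spanned by the integer restrictions. It lifts to a homomorphism to $\Z$, which extends to a rational linear functional $\phi$. The function $x\mapsto\phi(T(x_1,\dots,x_t,\cdot))$ is an integer-valued combination of the tensors $\bigotimes_{s\le t}w_{a,s}$. By Corollary~\ref{cor:degree}, $s_t(x)_p\bmod 2$ has degree at most $r-1$.

Let $E_{t,p,i}=2^{-k}\big(T(p,i,\cdot)-\sum_{p'}A_t(i)_{pp'}T(p',\cdot)\big)$. It is integer-valued, so by Corollary~\ref{cor:degree} its parity also has degree at most $r-1$. Telescoping gives the exact identity
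\[
\frac{T(x)-G_k(x)}{2^k}=\sum_{t=1}^d\sum_{p\in P_{t-1}}s_{t-1}(x)_p\,E_{t,p,x_t}(x_{t+1},\dots,x_d)+\sum_{p\in P_d}s_d(x)_p\,\frac{T(p)-e_p}{2^k}.
\]
The parity of each term has degree at most $(r-1)+1+(r-1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:odd}]
Let $D=2r-1$. A nonzero function of degree at most $D$ is nonzero on at least an $n^{-D}$ fraction of the positions. To see this, take one of its monomials with $A$ maximal, and note that it survives every setting of the coordinates outside $A$. So the probability that some such function vanishes on the sample is at most $2^{(nd)^D}\exp(-(nd)^{4r}/n^D)\le0.01$. Assume that none does.

Start from $G_0=0$. Given $G_k$, solve a linear system for a function of degree at most $D$ that agrees with $(T-G_k)/2^k\bmod2$ on the sample. By Lemma~\ref{lem:oddbit} and our assumption, there is exactly one, and it is correct everywhere. Let $Q$ be the sum of its monomials over $\Z$. Then $\wt T=G_k+2^kQ$ is congruent to $T$ modulo $2^{k+1}$, so we can build $G_{k+1}$ from $\wt T$. Finally, $G_{B+1}(x)$ determines $T(x)$.

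It remains to build $G_{k+1}$ efficiently. Each monomial has rank one, so $\wt T(x)=C_1(x_1)\cdots C_d(x_d)$ for explicit integer matrices with at most $r+(nd)^D$ rows and columns. Let $Y_t$ be the group generated modulo $2^{k+1}$ by the column vectors $C_{t+1}(y_{t+1})\cdots C_d(y_d)$. Since $Y_{t-1}=\sum_iC_t(i)Y_t$, we can compute at most $r+(nd)^D$ generators of each $Y_t$, working from right to left. A combination of restrictions $\wt T(p,\cdot)$ vanishes modulo $2^{k+1}$ exactly when the same combination of the rows $C_1(p_1)\cdots C_t(p_t)$ annihilates $Y_t$. So every step of the construction is a linear system of size $(nd)^{O(r)}$ modulo $2^{k+1}$.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

Goldreich's generator \cite{Goldreich} applies a fixed predicate to random tuples of bits of a secret $z\in\{0,1\}^N$. We use the following conjecture of Applebaum and Lovett \cite{AL}, with parameters in the range recorded by Daniely and Vardi \cite{DV}. The reduction is a short one in the style of \cite{DV}.

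\begin{conjecture}\label{conj}
Fix an integer $s\ge2$. Let $\kappa=41s+1$ and
\[
P(y)=y_1\oplus\dots\oplus y_{5s}\oplus\mathrm{MAJ}(y_{5s+1},\dots,y_\kappa).
\]
Let $z$ be uniform, and let $e_1,\dots,e_{N^s}$ be independent uniform $\kappa$-tuples of distinct elements of $[N]$. Given the tuples, no polynomial time algorithm distinguishes the bits $P(z_{e_j})$ from independent uniform bits with advantage $1/3$.
\end{conjecture}

\begin{theorem}\label{thm:lower}
Assume Conjecture~\ref{conj}, and fix $r,d$ with $s=\lfloor\min(r,d)/42\rfloor\ge2$. No polynomial time algorithm with $o(n^s)$ observations can, for every $T$ in Assumption~\ref{ass}, recover $90\%$ of the entries with probability $0.9$. This holds even if $T$ has entries $\pm1$, has odd factors, is $1/3$-spread, and has $\dim V_t\le2$ for all $t$.
\end{theorem}
\begin{proof}
Let $n=\lfloor N/\kappa\rfloor$ and take $\kappa$ disjoint blocks $z_1,\dots,z_\kappa\in\{0,1\}^n$ of the secret. Define $T(x)=(-1)^{P(z_1(x_1),\dots,z_\kappa(x_\kappa))}$, which ignores the last $d-\kappa$ coordinates. The majority depends only on the number of ones among its $b=36s+1$ inputs. A Vandermonde matrix is invertible, so there are rationals $\sigma_0,\dots,\sigma_b$ with
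\[
T(x)=\sum_{a=0}^{b}\sigma_a\prod_{t\le5s}(-1)^{z_t(x_t)}\prod_{5s<t\le\kappa}(2a+1)^{z_t(x_t)}.
\]
Thus $T$ has odd factors and rank at most $b+1\le r$. Each fiber is constant or is a function of $z_t(i)$. So $\dim V_t\le2$, and $T$ is $1/3$-spread with probability $1-o(1)$.

Keep the tuples whose $t$th element lies in the $t$th block for every $t$, and pad them with uniform coordinates. With high probability this gives $\Omega(n^s)$ independent uniform observations of $T$. Hold out $100$ of them and run the algorithm on the rest, cutting it off at its time bound. Accept if it predicts at least $70$ of the held-out values. We accept the generator's output with probability at least $0.85$, and uniform bits with probability at most $0.01$. This contradicts the conjecture.
\end{proof}

\appendix

\section{Concentration Inequalities}

\begin{claim}\label{cl:uniform}
Let $\mathcal F$ be a finite family of events under a distribution $\rho$, and let $\wh\rho$ be the empirical distribution of $s$ independent samples. Put $\gamma=2(\ln|\mathcal F|+8)/s$. With probability at least $0.999$, every $Y\in\mathcal F$ satisfies
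\[
\wh\rho(Y)\le2\rho(Y)+\gamma\qquad\text{and}\qquad\rho(Y)\le2\wh\rho(Y)+\gamma .
\]
\end{claim}
\begin{proof}
Let $X=s\wh\rho(Y)$ and $p=\rho(Y)$. Then $\mathbb E e^X\le e^{2sp}$ and $\mathbb Ee^{-X}\le e^{-sp/2}$. So each of the events $X\ge2sp+u$ and $X\le sp/2-u$ has probability at most $e^{-u}$. Take $u=\ln|\mathcal F|+8$ and apply a union bound.
\end{proof}

\section{Exact Completion via Post-Processing}\label{app:post}

Write $x^{t\to j}$ for $x$ with its $t$th coordinate replaced by $j$.

\begin{alg}[\textsc{Post-Processing}]
In each mode draw $q$ uniform indices, and let $I_t$ be the set of those that lie in $\cB_t$. Take $m_2=q^dn^2\le m$ fresh observations. Call an observed position $x$ \emph{usable} for $(t,i)$ if $x_t=i$ and $x_s\in\cB_s$ for all $s\ne t$. For every $t$ and every $i\in[n]$, solve
\[
T(x)=\sum_{j\in I_t}c_t(i)_j\,\wh T(x^{t\to j})\qquad\text{for all usable }x
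\]
over $\Q$. Output the tensor $x\mapsto\sum_{J\in\prod_tI_t}\wh T(J)\prod_tc_t(x_t)_{J_t}$.
\end{alg}

\begin{lemma}\label{lem:post}
If $T$ is $2\epsilon$-spread and \eqref{eq:final} holds, then the output equals $T$ with probability at least $0.99$.
\end{lemma}
\begin{proof}
We may need $\wh T$ at up to $q^d+dqm_2\le2q^{2d}n^2$ positions. Each is uniformly distributed, and is used only if it lies in $\cB$. By \eqref{eq:final}, all the values we use are correct except with probability $2q^{2d}n^2\eta\le0.001$. So we may analyze the algorithm with $T$ in place of $\wh T$.

Every nonzero vector of $V_t$ has at least $\epsilon n$ nonzero entries in $\cB_t$. Suppose the indices kept so far do not span all slices in mode $t$ over $\Q$. Then some nonzero vector of $V_t$ vanishes on them, so the next draw is kept and raises the dimension with probability at least $\epsilon$. Split the draws into $r$ batches. The slices indexed by $I_t$ span all slices, for every $t$, except with probability $dr\exp(-\epsilon\lfloor q/r\rfloor)\le0.001$. The linear systems are then solvable.

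Every combination of slices in mode $t$ lies in $\bigotimes_{s\ne t}V_s$. By induction on the number of modes, a nonzero element of this space has at least $(\epsilon n)^{d-1}$ nonzero entries in $\prod_{s\ne t}\cB_s$. Fix $(t,i)$, and consider the space of combinations of slices that vanish at all usable positions seen so far. It starts with dimension at most $r$. While it is nonzero, each new observation lowers its dimension with probability at least $\epsilon^{d-1}/n$. So it ends at zero for all $(t,i)$, except with probability $ndr\exp(-\epsilon^{d-1}\lfloor m_2/r\rfloor/n)\le0.001$.

In that case any solution satisfies $T_{t,i}=\sum_jc_t(i)_jT_{t,j}$ on the whole slice. Substituting these identities one mode at a time shows that the output is $T$.
\end{proof}

\section{Implementation}\label{app:time}

Linear systems modulo $2^\ell$, and generators and relations for subgroups of $(\Z/2^\ell\Z)^N$, can be computed in polynomial time. It suffices to run Gaussian elimination, always pivoting on an entry of least valuation.

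We never write out a slice of $G$. For each mode $s$, Claim~\ref{cl:gen} gives $r$ indices whose vectors $c_s(i)$ generate all the others modulo $2^{k+1}$. A relation among the slices in mode $t$ holds if and only if it holds at the $r^{d-1}$ positions formed from these indices. This lets us compute $M_t$ and the types. To check balance we try the at most $2^r$ functionals in each mode.

\textsc{Learn Bit} tries at most $(r+1)(nd)^r$ conditions for each rule that it appends, and each trial is a linear system of size $(d/\epsilon)^{O(d)}n^{O(r)}$. \textsc{Compress} evaluates $\wt F$ at $dnq^{d-1}$ positions and solves $dn$ systems with $q^{d-1}$ equations each. There are at most $200K$ attempts and $2rdK$ iterations of Step 1, so all numbers have $\poly(d,B)$ bits. \textsc{Post-Processing} solves $dn$ rational systems with at most $q$ unknowns and $(B+1)$-bit coefficients. The total time is $(d/\epsilon)^{O(d)}n^{O(r)}\poly(B)$.

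\end{document}
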